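\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{gammaII}{Gamma conjecture II}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbf 0}
\newcommand{\ii}{\mathbf i}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title{A SHORT PROOF OF GAMMA CONJECTURE II\\ FOR QUADRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

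\begin{abstract}
Gamma conjecture II of Galkin, Golyshev and Iritani predicts that the asymptotically exponential flat sections of the Dubrovin connection of a Fano manifold come from a full exceptional collection. Hu and Ke proved it for smooth quadrics, together with the convergence of their big quantum cohomology. We give a short proof of both results.

We first show that the conjecture can be checked along a single ray, on a full exceptional collection that need not be ordered by growth. For quadrics the required bounds then follow from one elementary estimate: the flat section of the structure sheaf tends to zero in the right half plane. Nothing has to be computed for the spinor bundles. Convergence follows from B\'ezout's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum cohomology of a Fano manifold $F$ defines a family of linear differential equations in a variable $z$, the Dubrovin connection. At the regular singular point $z=\infty$, Iritani's $\widehat\Gamma$-integral structure \cite{Iri09} attaches a flat section $\cZ(E)$ to each object $E$ of the bounded derived category $\mathcal D^b(F)$. At the irregular singular point $z=0$, if the quantum product is semisimple, a generic phase $\phi$ singles out a basis of flat sections of size $e^{-u_i/z}$ in a sector around $\arg z=\phi$. This basis is called the asymptotically exponential fundamental solution (AEFS). Gamma conjecture II \cite{GGI16}, which refines a conjecture of Dubrovin \cite{Dub98}, asserts that the AEFS is the image under $\cZ$ of a full exceptional collection.

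The known cases include Grassmannians \cite{GGI16,CDG24}, toric Fano manifolds \cite{FZ19}, quadrics \cite{HK23}, del Pezzo surfaces \cite{HKLSu26} and Milnor hypersurfaces \cite{HKLSo26}. The quadric threefold was also treated by direct computation in \cite{She24}. The purpose of this paper is to give a simpler proof of the theorem of Hu and Ke.

\begin{thm}[= Theorems \ref{thm:conv} and \ref{thm:main}]
The big quantum cohomology of a smooth quadric hypersurface is analytic and semisimple near the origin. Gamma conjecture II holds for it, at every semisimple point and for every admissible phase.
\end{thm}

Hu and Ke compute the Chern characters of the spinor bundles and use Givental's mirror theorem to write the flat sections of Kapranov's collection as Meijer $G$-functions, whose asymptotic expansions are known. These expansions belong to different phases. To reach a common phase they move the $u_i$ through the configuration space, using Dubrovin's analytic continuation of semisimple Frobenius manifolds. The more general criterion of \cite{HKLSo26} is built on the same deformation.

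We stay at the origin and look along the single ray $\arg z=\phi+\frac\pi2$. Suppose that the sections of some full exceptional collection are $O(e^{-u_i/z})$ on this ray. If two neighbors are in the wrong order, a mutation exchanges them and adds a multiple of the smaller section to the larger one, so the bounds persist. We can therefore sort the collection by growth. It then spans the same filtration as the AEFS, and both bases are semiorthonormal. Hence they agree, up to an orthogonal transformation for each eigenvalue. This is Theorem \ref{thm:crit}.

For a quadric, the trivial estimate of a Mellin--Barnes integral shows that $\cZ(\cO)\to0$ in the right half plane. Given the position of the $u_i$, this forces the correct asymptotics for all the line bundles $\cO(k)$. The sections of the spinor bundles are then bounded because they are orthogonal to those of the line bundles. In even dimension the eigenvalue $0$ is double, and a reflection of the quadric removes the remaining ambiguity.

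Several of these ideas have been used before. Starting from a Mellin--Barnes integral for $\cO$ and rotating $z$ to obtain $\cO(k)$ is the method of \cite[Section 5]{GGI16} for projective spaces. That $\cZ(\cO)$ is the smallest flat section is Gamma conjecture I, which is known for quadrics \cite{GI19,SS20} and is reproved here. The work closest to ours is that of Sanda and Shamoto \cite{SS20}. For Fano complete intersections of index at least two, they use Stokes filtered local systems and mutation systems to match the decomposition by eigenvalues at the origin with a semiorthogonal decomposition. For odd-dimensional quadrics this essentially gives the conjecture at the origin, while in even dimension it treats the two spinor bundles as one block. We owe to them the idea of reaching the eigenvalue $0$ through the orthogonal complement of the line bundles, though we use none of their results. Growth along a ray is also related to semiorthogonal decompositions in \cite{HL23,Zul24}.

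Hu and Ke derive convergence from Zinger's estimates \cite{Zin14} by an induction on the WDVV equations. It also follows from the general theorems of \cite{Cot21,LLYZ26,Iri26}. We prove it directly: the invariants of a quadric count solutions of explicit polynomial equations, so B\'ezout's theorem bounds them.

Section \ref{sec:prelim} fixes notation and states the conjecture, and Section \ref{sec:crit} proves the criterion. Section \ref{sec:spinor} recalls Kapranov's collection. Convergence is proved in Section \ref{sec:conv}, and Gamma conjecture II in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout Sections \ref{sec:prelim} and \ref{sec:crit}, $F$ is an $n$-dimensional Fano manifold without odd cohomology. We write $H^*(F)=H^*(F,\bC)$, $s=\dim H^*(F)$, and $\langle\cdot,\cdot\rangle$ for the Poincar\'e pairing. We also fix a norm $\|\cdot\|$ on $H^*(F)$.

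\subsection{Quantum cohomology and Dubrovin connection}

Choose a homogeneous basis $T_0,\dots,T_{s-1}$ of $H^*(F)$ and write $\bt=\sum t^iT_i$. The genus-zero Gromov--Witten invariants define the potential and the quantum product:
\[
\mathcal F(\bt)=\sum_{m,\mathbf d}\frac1{m!}\langle\underbrace{\bt,\dots,\bt}_m\rangle_{\mathbf d},\qquad
\langle T_i\bullet_\bt T_j,T_k\rangle=\partial_{t^i}\partial_{t^j}\partial_{t^k}\mathcal F(\bt).
\]
Suppose that $\mathcal F$ converges near $\bo$. Let $B\ni\bo$ be any simply connected domain to which the product continues analytically. We allow $B$ to be spread over $H^*(F)$, so that every analytic continuation is covered. The Dubrovin connection is the flat connection
\[
\nabla_{\partial_{t^i}}=\partial_{t^i}+\frac1z(T_i\bullet_\bt),\qquad
\nabla_{z\partial_z}=z\partial_z-\frac1z(\mathsf E\bullet_\bt)+\mu,
\]
where $\mathsf E=c_1(F)+\sum(1-\frac12\deg T_i)t^iT_i$ and $\mu$ acts on $H^{2p}(F)$ by $p-\frac n2$.

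The variable $z$ always lies in the universal cover $\widetilde{\bC^*}$. Let $\cS_B$ and $\cS_\bt$ be the spaces of flat sections over $B\times\widetilde{\bC^*}$ and $\{\bt\}\times\widetilde{\bC^*}$. Restriction is an isomorphism $\cS_B\cong\cS_\bt$.

\subsection{Flat sections around \texorpdfstring{$z=\infty$}{z=infinity}}

Put $\rho=(c_1(F)\cup)$. By \cite[Proposition 2.3.1 and Remark 2.3.2]{GGI16}, the canonical fundamental solution at $\bt=\bo$ has the form $z^{-\mu}\Theta(z)z^\rho$, with $\Theta$ holomorphic at $\infty$ and $\Theta(\infty)=\mathrm{id}$. The $K$-group framing $\cZ:K(F)\to\cS_B$ can therefore be described as follows. Writing $\cZ_\bt(E)$ for the restriction of $\cZ(E)$ to $\bt$, the section $\cZ(E)$ is the unique one with
\begin{equation}\label{eq:framing}
z^{-\rho}z^{\mu}\cZ_\bo(E)(z)\longrightarrow(2\pi)^{-n/2}\,\widehat\Gamma_F\cup\Ch(E)
\end{equation}
as $z\to\infty$ along one ray, or equivalently along every ray. Here $\widehat\Gamma_F=\prod\Gamma(1+\delta_i)$ for the Chern roots $\delta_i$ of the tangent bundle, and $\Ch=\sum(2\pi\ii)^p\mathrm{ch}_p$.

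For flat sections $x$ and $y$, the pairing $[x,y):=\langle x(e^{-\pi\ii}z),y(z)\rangle$ is a constant. By Riemann--Roch (see \cite[Proposition 2.10]{Iri09} and \cite{GGI16}),
\begin{equation}\label{eq:euler}
[\cZ(E),\cZ(E'))=\chi(E,E'):=\sum_k(-1)^k\dim\mathrm{Ext}^k(E,E').
\end{equation}

\subsection{Flat sections around \texorpdfstring{$z=0$}{z=0}}

Let $\bt_0\in B$ be a point where the quantum product is semisimple. Near $\bt_0$ the primitive idempotents can be rescaled to an orthonormal basis $\Psi_1,\dots,\Psi_s$. These \emph{normalized idempotents} are unique up to order and sign. Define $u_i$ by $\mathsf E\bullet_\bt\Psi_i=u_i\Psi_i$. A phase $\phi\in\bR$ is \emph{admissible} at $\bt_0$ if no nonzero difference $u_i(\bt_0)-u_j(\bt_0)$ lies in $\bR e^{\ii\phi}$.

\begin{prop}[{\cite[Proposition 2.5.1]{GGI16}}]\label{prop:aefs}
If $\phi$ is admissible at $\bt_0$, there are a neighborhood $B'$ of $\bt_0$, a number $\varepsilon>0$ and a basis $y_1,\dots,y_s$ of $\cS_B$ such that, for each $\bt\in B'$,
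\begin{equation}\label{eq:aefs}
e^{u_i(\bt)/z}y_i(\bt,z)\longrightarrow\Psi_i(\bt)\quad\text{as $z\to0$ with }|\arg z-\phi|<\tfrac\pi2+\varepsilon.
\end{equation}
\end{prop}

This basis is the \emph{AEFS} at $(\bt_0,\phi)$. We need three of its standard properties.

\begin{lemma}\label{lem:aefs}
Work at $\bt_0$. Put $c_j=\Im(e^{-\ii\phi}u_j)$, and let $y=\sum a_jy_j$ be a nonzero flat section.
\begin{enumerate}
\item[(1)] As $z\to0$ along any ray of the sector in \eqref{eq:aefs},
\[
y(z)=\sum_ja_je^{-u_j/z}\Psi_j+o(\|y(z)\|),\qquad\text{and hence}\qquad\|y(z)\|\asymp\max_j|a_je^{-u_j/z}|.
\]
\item[(2)] If $e^{u_i/z}y(z)\to\Psi_i$ on both rays $\arg z=\phi\pm\frac\pi2$, then $y=y_i$.
\item[(3)] $[y_i,y_j)=\delta_{ij}$ whenever $c_i\leq c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear map $\Psi_j\mapsto e^{u_j/z}y_j(z)$ tends to the identity and sends $\sum a_je^{-u_j/z}\Psi_j$ to $y(z)$. This gives (1).

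On the rays $\arg z=\phi\pm\frac\pi2$ we have $|e^{u_j/z}|=e^{\pm c_j/|z|}$. In the situation of (2), part (1) shows that $a_j=0$ unless $c_j=c_i$, which by admissibility means $u_j=u_i$. Taking the limit gives $a_j=\delta_{ij}$.

For (3), let $z\to0$ with $\arg z=\phi+\frac\pi2$. Both $z$ and $e^{-\pi\ii}z$ lie in the sector, so the constant $[y_i,y_j)$ equals $e^{(u_i-u_j)/z}(\delta_{ij}+o(1))$. The exponential has modulus at most $1$ when $c_i\leq c_j$.
\end{proof}

By (2) the AEFS is unique, and it does not change when $\phi$ is moved slightly.

\subsection{Statement of Gamma conjecture II}

\begin{gammaII}[{\cite[Conjecture 4.6.1]{GGI16}}]
Suppose that $\mathcal D^b(F)$ has a full exceptional collection. Let $\bt_0\in B$ be a semisimple point and $\phi$ an admissible phase there. Number the normalized idempotents so that
\[
\Im(e^{-\ii\phi}u_1(\bt_0))\geq\dots\geq\Im(e^{-\ii\phi}u_s(\bt_0)).
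\]
Then the AEFS at $(\bt_0,\phi)$ is $(\cZ(E_1),\dots,\cZ(E_s))$ for some full exceptional collection $(E_1,\dots,E_s)$.
\end{gammaII}

We say that the conjecture \emph{holds at} $(\bt_0,\phi)$ if this conclusion is true for every such numbering and every choice of the signs of the $\Psi_i$.

\section{A sufficient condition along one ray}\label{sec:crit}

In this section we prove the criterion used in Section \ref{sec:proof}. Recall from \cite{Bon89} that a full exceptional collection remains one when an adjacent pair $(E,E')$ is replaced by its right mutation $(E',R_{E'}E)$, where
\begin{equation}\label{eq:mutation}
[R_{E'}E]=[E]-\chi(E,E')[E']\quad\text{in }K(F).
\end{equation}

\begin{thm}\label{thm:crit}
Let $\bt\in B$ be a semisimple point, $\phi$ an admissible phase at $\bt$, and $(E_1,\dots,E_s)$ a full exceptional collection. Suppose that, for some numbering of the idempotents, each $e^{u_i/z}\cZ_\bt(E_i)(z)$ is bounded as $z\to0$ along the ray $\arg z=\phi+\frac\pi2$.
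\begin{enumerate}
\item[(1)] These functions have limits $w_i$ along the ray. The $w_i$ are orthonormal, and $\mathsf E\bullet_\bt w_i=u_iw_i$. In particular, $w_i=\pm\Psi_i$ if $u_i$ is a simple eigenvalue.
\item[(2)] If every $w_i$ is a normalized idempotent, then Gamma conjecture II holds at $(\bt,\phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y_j$ and $c_j$ be as in Lemma \ref{lem:aefs}, and put $x_i=\cZ_\bt(E_i)$. By Lemma \ref{lem:aefs}(1), $x_i$ is a combination of the $y_j$ with $c_j\geq c_i$. Since $c_j=c_i$ only when $u_j=u_i$, the limit $w_i$ exists.

\emph{Step 1: sorting.} If $c_i<c_{i+1}$, replace $(E_i,E_{i+1})$ by $(E_{i+1},R_{E_{i+1}}E_i)$ and exchange the labels of the two idempotents. Before this move we have $e^{u_i/z}x_{i+1}(z)\to0$ along the ray. So by \eqref{eq:mutation} the move preserves the hypothesis and only permutes the limits. Each move removes one inversion, so we may assume that $c_1\geq\dots\geq c_s$.

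\emph{Step 2: comparison.} By \eqref{eq:euler} and Lemma \ref{lem:aefs}(3), we now have
\[
[x_i,x_j)=[y_i,y_j)=\delta_{ij}\qquad\text{for }i\geq j.
\]
In particular the $x_i$ are linearly independent. Fix $i$, and let $W$ be the span of the $y_j$ with $c_j>c_i$. The pairing is nondegenerate on $W$, as its matrix is unitriangular. The $x_j$ with $c_j>c_i$ lie in $W$, so they form a second basis of $W$. Write
\[
x_i=\sum_{j:\,u_j=u_i}a_{ij}y_j+r,\qquad r\in W.
\]
The first basis of $W$ shows that $[y_j,W)=0$ when $u_j=u_i$, and the second shows that $[x_i,W)=0$. Hence $[r,W)=0$, and $r=0$.

Thus $x_i=\sum a_{ij}y_j$ and $w_i=\sum a_{ij}\Psi_j$, with both sums taken over $u_j=u_i$. So $\mathsf E\bullet_\bt w_i=u_iw_i$, and $\langle w_i,w_k\rangle=0$ if $u_i\neq u_k$. If $u_i=u_k$, then Lemma \ref{lem:aefs}(3) gives
\begin{equation}\label{eq:block}
\langle w_i,w_k\rangle=\sum_ja_{ij}a_{kj}=[x_i,x_k)=\chi(E_i,E_k).
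\end{equation}
The left side is symmetric and the right side is $\delta_{ik}$ for $i\geq k$. This proves (1).

Under the hypothesis of (2), the $x_i$ are therefore the $y_i$, up to signs and a permutation among equal eigenvalues. A shift of $E_i$ changes the sign of $x_i$. If $u_i=u_{i+1}$, then $\chi(E_i,E_{i+1})=0$ by \eqref{eq:block}, so a mutation exchanges $x_i$ and $x_{i+1}$. Hence every numbering and choice of signs allowed in the conjecture is attained.
\end{proof}

It is known that the conjecture does not depend on the base point \cite[Remark 4.6.3]{GGI16}. The form we need also follows quickly from the criterion, even when some of the $u_i$ coincide.

\begin{cor}\label{cor:basepoint}
Call a semisimple point \emph{good} if Gamma conjecture II holds there for all admissible phases. If one semisimple point of $B$ is good, then all are.
\end{cor}

\begin{proof}
The semisimple locus is the complement of a proper analytic subset of $B$, so it is connected. It suffices to find, around each semisimple point $\bt_0$, a neighborhood $B'$ whose points are all good as soon as one of them is.

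Let $\phi$ be admissible at $\bt_0$. Since $\nabla$ is invariant under $z\mapsto e^{2\pi\ii}z$, a single $B'$ serves in Proposition \ref{prop:aefs} for all the phases $\phi+k\pi$, $k\in\bZ$. Suppose that $\bt\in B'$ is good. By Lemma \ref{lem:aefs}(2), the AEFS at $(\bt_0,\phi+k\pi)$ is also the AEFS at $\bt$ for a nearby admissible phase. So, in some order, it comes from a full exceptional collection. The sectors of these bases cover all rays. By \eqref{eq:aefs}, Theorem \ref{thm:crit}(2) then applies at every point of $B'$ and every admissible phase.
\end{proof}

\section{Spinor bundles and Kapranov's collection}\label{sec:spinor}

The one-dimensional quadric is $\bP^1$. Its potential is entire, its quantum cohomology is semisimple, and the conjecture for it is proved in \cite[Section 5]{GGI16}. From now on let
\[
\Q=\{X_0^2+\dots+X_{n+1}^2=0\}\subset\bP^{n+1},\qquad n\geq2.
\]
If $h$ is the hyperplane class, then $c_1(\Q)=nh$. For odd $n$, the classes $1,h,\dots,h^n$ form a basis of $H^*(\Q)$. For even $n$, there are two families of $\frac n2$-dimensional linear subspaces on $\Q$, and the basis is completed by the difference $\wp$ of their classes, which has $\langle\wp,\wp\rangle\neq0$. The reflection $\iota:X_0\mapsto-X_0$ exchanges the two families, so $\iota^*h=h$ and $\iota^*\wp=-\wp$.

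Let $S_\bullet$ stand for the spinor bundle $S$ if $n$ is odd, and for the two spinor bundles $S_+,S_-$ if $n$ is even, with the conventions of \cite{Ott88}. Kapranov's theorem \cite{Kap88} says that
\[
(S_\bullet,\cO,\cO(1),\dots,\cO(n-1))
\]
is a full exceptional collection, in which $S_+$ and $S_-$ are mutually orthogonal. This is all we need to know about these bundles.

\begin{lemma}\label{lem:kapranov}
Let $l\leq m\leq l+n$ be integers.
\begin{enumerate}
\item[(1)] We have $\chi(\cO(k),S_\bullet(m))=0$ for $m\leq k<m+n$, and
\begin{equation}\label{eq:collection}
\big(\cO(l),\dots,\cO(m-1),S_\bullet(m),\cO(m),\dots,\cO(l+n-1)\big)
\end{equation}
is a full exceptional collection.
\item[(2)] If $n$ is even, then $\iota^*S_\pm\cong S_\mp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting Kapranov's collection by $\cO(m)$ gives the vanishing and the case $l=m$. If $(E_1,\dots,E_s)$ is a full exceptional collection, so is $(E_s\otimes\omega_\Q,E_1,\dots,E_{s-1})$ \cite[Theorem 4.1]{Bon89}. As $\omega_\Q=\cO(-n)$, applying this $m-l$ times proves (1).

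The functor $\iota^*$ fixes $\cO,\dots,\cO(n-1)$, so it preserves their right orthogonal, whose objects are the direct sums of shifts of $S_+$ and $S_-$. Hence it permutes $S_+$ and $S_-$. It cannot fix both, because the Chern characters of the collection span $H^*(\Q)$ and $\iota^*\wp\neq\wp$.
\end{proof}

\section{Convergence of quantum cohomology for quadrics}\label{sec:conv}

Here we verify the analyticity that was assumed in Section \ref{sec:prelim}.

\begin{thm}\label{thm:conv}
The potential $\mathcal F(\bt)$ of $\Q$ converges absolutely near $\bo\in H^*(\Q)$.
\end{thm}

\begin{proof}
Take for $T_0,\dots,T_{s-1}$ the Schubert basis, which consists of the classes of smooth linear sections of codimension less than $\frac n2$ and of linear subspaces contained in $\Q$. Each $T_i$ is thus the class of a variety $\Q\cap\Lambda_i$ with $\Lambda_i\subset\bP^{n+1}$ linear. For $m\geq3$ and $d\geq1$, let $N_d$ be the sum of the invariants $\langle T_{i_1},\dots,T_{i_m}\rangle_{\mathbf d}$ over the curve classes with $h\cdot\mathbf d=d$.

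Suppose that $N_d\neq0$. The codimensions of the insertions then add up to $n-3+m+nd$. Each is at most $n$, so $d\leq m$. Since $\Q$ is homogeneous, its invariants are enumerative \cite[Lemma 14]{FP97}: for general $g_a\in SO(n+2,\bC)$, there are exactly $N_d$ isomorphism classes of maps $f:\bP^1\to\Q$ of degree $d$ with distinct marked points $p_1,\dots,p_m$ such that $f(p_a)\in g_a\Lambda_{i_a}$.

Normalize $(p_1,p_2,p_3)=(\infty,0,1)$, so that $(p_4,\dots,p_m)\in\bC^{m-3}\subset\bP^{m-3}$. The map $f=(f_0:\dots:f_{n+1})$ is given by binary forms of degree $d$, and so is a point of $\bP^M$ with $M=(n+2)(d+1)-1$. The conditions
\[
f_0^2+\dots+f_{n+1}^2\equiv0,\qquad f(p_a)\in g_a\Lambda_{i_a}
\]
are polynomial equations, homogeneous of degree at most $2$ in $f$ and of total degree at most $d$ in $(p_4,\dots,p_m)$. On $\bP^M\times\bC^{m-3}$ they are therefore equivalent to the vanishing of certain sections of $\cO(2,d)$. Let $Z\subset\bP^M\times\bP^{m-3}$ be the common zero set of these sections. The $N_d$ maps are exactly the points of $Z$ in the open set where $p_1,\dots,p_m$ are defined and distinct and the $f_j$ have no common zero. So they are isolated points of $Z$.

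The bundle $\cO(2,d)$ embeds $\bP^M\times\bP^{m-3}$ as a variety of degree $\binom{M+m-3}{M}2^Md^{m-3}$, and $Z$ is its intersection with a linear subspace. By B\'ezout's theorem \cite[Example 8.4.2]{Ful98}, the number of irreducible components of an intersection of projective varieties is at most the product of their degrees. Using $d^m\leq m!\,e^d$, we get
\[
0\leq N_d\leq\binom{M+m-3}{M}2^Md^{m-3}\leq4^M2^me^d\,m!.
\]
Since $d\leq m$, it follows that $\sum_dN_d\leq C^m\,m!$ with $C$ depending only on $n$. The terms of $\mathcal F$ with $m\leq2$ or $d=0$ form a polynomial, and the others are dominated by $\sum_m(C\sum_i|t^i|)^m$.
\end{proof}

\section{Proof of Gamma conjecture II for quadrics}\label{sec:proof}

We now come to the main theorem.

\begin{thm}\label{thm:main}
The origin is a semisimple point for $\Q$, and Gamma conjecture II holds at every semisimple point of $B$ for every admissible phase.
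\end{thm}

We work at $\bt=\bo$. Lemmas \ref{lem:line} and \ref{lem:spinor} below supply the bounds required by Theorem \ref{thm:crit}.

\subsection{Specialized quantum product}

Write $\circ=\bullet_\bo$. Quantum multiplication by $h$ is given by
\begin{equation}\label{eq:chevalley}
h\circ h^p=h^{p+1}\ \ (0\leq p\leq n-2),\qquad h\circ h^{n-1}=h^n+2,\qquad h\circ h^n=2h,\qquad h\circ\wp=0.
\end{equation}
See \cite{Bea95} for $n\geq3$. For $\Q=\bP^1\times\bP^1$ these formulas are immediate from the quantum product of $\bP^1$. Put $T=4^{1/n}n$ and $\zeta=e^{2\pi\ii/n}$.

\begin{lemma}\label{lem:spectrum}
The algebra $(H^*(\Q),\circ)$ is semisimple. The eigenvalues of $(c_1(\Q)\circ)$ are $0$ and the $n$ simple eigenvalues $T\zeta^{-k}$. The eigenvalue $0$ is simple if $n$ is odd. If $n$ is even, its eigenspace is spanned by two normalized idempotents $\Psi_+$ and $\Psi_-=\iota^*\Psi_+$.
\end{lemma}

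\begin{proof}
By \eqref{eq:chevalley}, the span of $1,h,\dots,h^n$ is the subalgebra generated by $h$, and it is isomorphic to $\bC[x]/(x^{n+1}-4x)$. This settles the case of odd $n$.

For even $n$, let $e=1-\frac14h^{\circ n}$ be the idempotent of the root $x=0$. The kernel of $(h\circ)$ has basis $e,\wp$, and $e\circ\wp=\wp$. The class $\wp\circ\wp$ lies in this kernel and is $\iota^*$-invariant, so it equals $\lambda^2e$ for some $\lambda\in\bC$. Here $\lambda\neq0$, because $\langle\wp\circ\wp,1\rangle=\langle\wp,\wp\rangle\neq0$. Thus $\frac12(e\pm\wp/\lambda)$ are orthogonal idempotents, and $\iota^*$ exchanges them.
\end{proof}

\subsection{Flat sections of line bundles}

Below, multiplication by $\zeta^k$ adds $2\pi k/n$ to $\arg z$, and $\zeta^{k\mu}$ means $e^{2\pi\ii k\mu/n}$.

\begin{lemma}\label{lem:decay}
We have $\cZ_\bo(\cO)(z)\to0$ as $z\to0$ along any ray with $|\arg z|<\frac\pi2$. Moreover,
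\begin{equation}\label{eq:twist}
\cZ_\bo(\cO(k))(z)=\zeta^{k\mu}\cZ_\bo(\cO)(\zeta^kz)\qquad(k\in\bZ).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\sum_{p=0}^nY_p(z)h^p$ and $\vartheta=\frac1nz\partial_z$. By \eqref{eq:chevalley}, $z^{-\mu}Y$ is flat if and only if
\begin{equation}\label{eq:system}
\vartheta Y_p=Y_{p-1}\ \ (2\leq p\leq n),\qquad\vartheta Y_1=Y_0+2z^{-n}Y_n,\qquad\vartheta Y_0=2z^{-n}Y_{n-1}.
\end{equation}
For $p\in\bZ$ put
\[
\gamma(\sigma)=\frac{\Gamma(1+\sigma)^{n+2}}{\Gamma(1+2\sigma)},\qquad
f_p(z)=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\gamma(\sigma)z^{n\sigma}\frac{d\sigma}{\sigma^{p+1}}.
\]
The Euler and normal bundle sequences give $\widehat\Gamma_\Q=\gamma(h)$. The function $\gamma$ is holomorphic for $\Re\sigma>-1$. By Stirling's formula, in closed vertical strips there it is bounded by $e^{-n\pi|\Im\sigma|/2}$ times a polynomial in $|\Im\sigma|$. So the integrals converge for $|\arg z|<\frac\pi2$, and we may differentiate them and translate the contour.

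Clearly $\vartheta f_p=f_{p-1}$. The identity $\gamma(\sigma-1)=(4\sigma-2)\sigma^{-n-1}\gamma(\sigma)$ gives $f_{-1}=z^{-n}(4f_{n-1}-2f_n)$. These two relations show that
\[
Y=\sum_{p=0}^nf_p\,h^p-2z^{-n}f_n\,h^0
\]
solves \eqref{eq:system}.

Now move the contour to $\Re\sigma=-\frac12$. The residue at $\sigma=0$ is the coefficient of $\sigma^p$ in $\gamma(\sigma)z^{n\sigma}$, so $Y=z^\rho\,\widehat\Gamma_\Q+O(z^{-n/2})$ as $z\to+\infty$. By \eqref{eq:framing},
\[
(2\pi)^{n/2}\cZ_\bo(\cO)=z^{-\mu}Y=\sum_{p=0}^nz^{n/2-p}f_p\,h^p-2z^{-n/2}f_n\,h^0.
\]
On the original contour, taking absolute values gives $f_p=O(|z|^n)$ along each ray with $|\arg z|<\frac\pi2$. Hence $\cZ_\bo(\cO)=O(|z|^{n/2})$ as $z\to0$ along such a ray.

Finally, continue $Y$ to $\widetilde{\bC^*}$. The system \eqref{eq:system} is invariant under $z\mapsto\zeta z$, so $z^{-\mu}Y(\zeta^kz)$ is flat. As $z\to\infty$ we have $z^{-\rho}Y(\zeta^kz)\to e^{2\pi\ii kh}\,\widehat\Gamma_\Q$, and \eqref{eq:twist} follows from \eqref{eq:framing}.
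\end{proof}

\begin{lemma}\label{lem:line}
If $|\theta+\frac{2\pi k}n|<\pi$, then $e^{T\zeta^{-k}/z}\cZ_\bo(\cO(k))(z)$ converges as $z\to0$ along $\arg z=\theta$. The limit is a nonzero eigenvector of $(c_1(\Q)\circ)$ with eigenvalue $T\zeta^{-k}$.
\end{lemma}

\begin{proof}
Since $(h\circ)$ raises the complex degree by $1$ modulo $n$, the operator $\zeta^{k\mu}$ maps the $T$-eigenspace to the $T\zeta^{-k}$-eigenspace. By \eqref{eq:twist}, it suffices to treat $k=0$.

Expand $\cZ_\bo(\cO)=\sum a_jy_j$ in the AEFS of an admissible phase $\phi\in(0,\frac\pi n)$. An eigenvalue $u_j\neq T$ either vanishes or makes an angle of at least $\frac{2\pi}n$ with the positive real axis. In both cases $|e^{-u_j/z}|\geq1$ on some ray with $|\arg z|<\frac\pi2-\phi$. Lemmas \ref{lem:decay} and \ref{lem:aefs}(1), applied on that ray, give $a_j=0$. Hence $\cZ_\bo(\cO)=O(e^{-T/z})$ along $\arg z=0$.

Given $|\theta|<\pi$, now choose an admissible phase so close to $\theta/2$ that its sector contains both rays $\arg z=0$ and $\arg z=\theta$. All eigenvalues other than $T$ have real part less than $T$. So Lemma \ref{lem:aefs}(1) on the first ray shows that $\cZ_\bo(\cO)$ is a nonzero multiple of the member of this AEFS that belongs to $T$. Then \eqref{eq:aefs} on the second ray gives the claim.
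\end{proof}

\subsection{Flat sections of spinor bundles}

\begin{lemma}\label{lem:spinor}
Let $S$ be a spinor bundle. If $0<\theta+\frac{2\pi m}n<\frac{2\pi}n$, then $\cZ_\bo(S(m))(z)$ is bounded as $z\to0$ along $\arg z=\theta$.
\end{lemma}

\begin{proof}
Expand $y=\cZ_\bo(S(m))=\sum a_jy_j$ in an AEFS whose sector contains the ray. For $m\leq k<m+n$, Lemma \ref{lem:kapranov}(1) and \eqref{eq:euler} give
\[
\big\langle\cZ_\bo(\cO(k))(e^{-\pi\ii}z),\,y(z)\big\rangle=0.
\]
For these $k$ we have $|\theta-\pi+\frac{2\pi k}n|<\pi$. By Lemma \ref{lem:line}, the first entry is a nonzero scalar function times $\Psi_j+o(1)$, where $u_j=T\zeta^{-k}$. Every nonzero eigenvalue arises in this way, so
\[
\langle\Psi_j,y(z)\rangle=o(\|y(z)\|)\qquad\text{whenever }u_j\neq0.
\]
If $u_j=0$, then $\langle\Psi_j,y(z)\rangle=a_j+o(\|y(z)\|)$ by Lemma \ref{lem:aefs}(1). Together these give $\|y(z)\|=O(1)+o(\|y(z)\|)$, so $y$ is bounded.
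\end{proof}

\subsection{Application of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:conv} and Lemma \ref{lem:spectrum}, the quantum product is analytic and semisimple near $\bo$. By Corollary \ref{cor:basepoint}, it suffices to prove the conjecture at $(\bo,\phi)$ for every admissible $\phi$. A small change of $\phi$ affects neither the AEFS nor its ordering, so we may assume that $\theta:=\phi+\frac\pi2\notin\frac\pi n\bZ$.

The inequality $|\theta+\frac{2\pi k}n|<\pi$ then holds for exactly $n$ consecutive integers $k=l,\dots,l+n-1$. One of them, $m$, satisfies $0<\theta+\frac{2\pi m}n<\frac{2\pi}n$. In the collection \eqref{eq:collection}, assign the eigenvalue $T\zeta^{-k}$ to $\cO(k)$ and the eigenvalue $0$ to $S_\bullet(m)$. By Lemma \ref{lem:spectrum} this uses each eigenvalue with its multiplicity, and by Lemmas \ref{lem:line} and \ref{lem:spinor} the boundedness hypothesis of Theorem \ref{thm:crit} holds. If $n$ is odd, all eigenvalues are simple and we are done.

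If $n$ is even, it remains to identify the limits $w_\pm$ of $\cZ_\bo(S_\pm(m))$. The map $\iota^*$ commutes with $\mu$, $\rho$ and $(c_1(\Q)\circ)$, and it fixes $\widehat\Gamma_\Q$. So it commutes with $\cZ_\bo$ by \eqref{eq:framing}, and Lemma \ref{lem:kapranov}(2) gives $w_-=\iota^*w_+$. By Theorem \ref{thm:crit}(1), the $w_\pm$ are orthonormal vectors in the kernel of $(c_1(\Q)\circ)$. Thus, for some $a,b\in\bC$,
\[
w_+=a\Psi_++b\Psi_-,\qquad w_-=b\Psi_++a\Psi_-,\qquad a^2+b^2=1,\qquad2ab=0.
\]
Hence $w_+$ and $w_-$ are normalized idempotents, and Theorem \ref{thm:crit}(2) completes the proof.
\end{proof}

\end{document}
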